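\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Speed, fluctuations and sharp return probabilities\\ on hyperbolic half planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the simple random walk on a stochastic hyperbolic half planar triangulation has a deterministic speed, equal to the speed in the full plane map, with Brownian fluctuations. We also show that its return probability is almost surely $\exp(-(\gamma+o(1))n^{1/3})$, and we identify the constant $\gamma$.
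\end{abstract}

\section{Introduction}

This paper concerns the exact rates at which a simple random walk escapes from, and returns to, the root of a random hyperbolic triangulation of the half plane. Angel and Ray \cite{AR15} introduced the family $\H_\alpha$ of translation invariant, domain Markov laws on such maps. We work in the hyperbolic phase $\alpha\in(2/3,1)$, where Ray \cite{Ray} established exponential growth and anchored expansion.

Let $H$ have law $\H_\alpha$ and let $X_n$ be the simple random walk started at the root vertex $\rho$. We write $\bP_H$ for the law of the walk given $H$, and $\P$ for the joint law of the map and the walk. Angel, Nachmias and Ray \cite{ANR} proved that almost surely
\[
\liminf_n \frac{d(X_n,\partial H)}{n}>0
\qquad\text{and}\qquad
e^{-Cn^{1/3}}\le \bP_H(X_n=\rho)\le e^{-cn^{1/3}}\ \text{ for large } n.
\]
They asked whether the speeds from the root and from the boundary exist, and suggested that the fluctuations might be Brownian. They also asked whether the speed is continuous and monotone in $\alpha$, and whether it tends to $0$ and $1$ at the two ends of the phase. Our first theorem settles all of this except monotonicity.

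Put $\kappa=\alpha^2(1-\alpha)/2\in(0,2/27)$. Let $s_\alpha>0$ be the speed of the walk on Curien's full plane triangulation with parameter $\kappa$ (see Section \ref{sec:full}).

\begin{thm}\label{T:speed}
Let $\alpha\in(2/3,1)$.
\begin{enumerate}
\item[(i)] Almost surely, $\sup_n\big(d(X_n,\rho)-d(X_n,\partial H)\big)<\infty$ and
\[
\lim_n\frac{d(X_n,\partial H)}n=\lim_n\frac{d(X_n,\rho)}n=s_\alpha .
\]
\item[(ii)] There is $\sigma_\alpha\in(0,\infty)$ such that under $\P$ the process
\[
\Big(\frac{d(X_{\lfloor nt\rfloor},\partial H)-s_\alpha nt}{\sigma_\alpha\sqrt n}\Big)_{t\ge0}
\]
converges in law to standard Brownian motion. The same holds with $\rho$ in place of $\partial H$.
\item[(iii)] The function $\alpha\mapsto s_\alpha$ is continuous. It tends to $0$ as $\alpha\downarrow2/3$ and to $1$ as $\alpha\uparrow1$.
\end{enumerate}
\end{thm}

The second theorem closes the gap between the two constants in the return probability. Let $\cT_N$ be the set of rooted loopless triangulations of the sphere with $N$ vertices. Let $R(T)$ be the largest effective resistance between two vertices of $T$. For $a\ge0$ define
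\begin{equation}\label{eq:Lambda}
\Lambda(a)=\lim_{N\to\infty}\frac1N\log\sum_{T\in\cT_N}e^{aR(T)} .
\end{equation}
The limit exists by Lemma \ref{L:Lambda}, and it does not involve $\alpha$. Set
\[
\Omega=\big\{(x,y)\in[0,\infty)^2:\ 6x^2+\Lambda(y^2)<\log(1/\kappa)\big\},
\qquad \ell=\ell_\alpha=2\operatorname{Area}(\Omega).
\]

\begin{thm}\label{T:return}
Let $\alpha\in(2/3,1)$. Then $\H_\alpha$-almost surely
\[
\lim_{n\to\infty}\frac{\log \bP_H(X_n=\rho)}{n^{1/3}}=-3\,\ell_\alpha^{2/3}.
\]
Moreover, $\frac\pi2\log\frac{2}{27\kappa}\le\ell_\alpha\le\frac\pi2\log\frac1\kappa$.
\end{thm}

In particular $\ell_\alpha=\frac\pi2\log\frac1{1-\alpha}+O(1)$ as $\alpha\uparrow1$. The formula also shows that $\ell_\alpha$ increases with $\alpha$ and tends to $0$ as $\alpha\downarrow2/3$.

\subsection{Half planar maps}

Our triangulations may have multiple edges but have no loops. A \textbf{half planar triangulation} is a locally finite triangulation of the closed upper half plane, rooted at a boundary edge. We label its boundary vertices $(v_j)_{j\in\mathbb Z}$ from left to right, with $v_0=\rho$. A \textbf{disc} of perimeter $p\ge2$ is a finite triangulation bounded by a simple cycle of length $p$ and rooted on that cycle. Vertices off the boundary are \textbf{internal}.

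The law $\H_\alpha$ is unchanged when the root is shifted along the boundary. It has the \textbf{domain Markov property}: given that a specified disc is attached along a boundary segment, the rest of the map again has law $\H_\alpha$. The parameter $\alpha$ is the probability that the face at the root edge has an internal third vertex.

\subsection{About the proofs}

Both proofs use Vir\'ag's decomposition of a graph into islands and oceans \cite{Vir}, which was first applied to $H$ in \cite{ANR}. It shows that the walk is very unlikely to be in any set of moderate size, even one that depends on the whole map.

For Theorem \ref{T:speed} we carry out the renewal approach proposed in \cite[Section 5]{ANR}. Regeneration is a classical tool \cite{Piau,SZ}, which Budzinski \cite{Bud19} used to prove positive speed in supercritical causal maps. We apply it to a decomposition into layers, similar to the one used for $\alpha=2/3$ in \cite{AR18}. To reach the distance from the root, we show that the walk stays between two infinite geodesics perpendicular to the boundary. Geodesic rays in closely related maps, where loops are allowed, were described in \cite{Bud18}.

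For Theorem \ref{T:return}, say that a finite set has depth $t$ if its principal Dirichlet eigenvalue is $t^{-2}$. We show that discs of depth at least $t$ have total weight $e^{-\ell t+o(t)}$. The upper bound cuts a disc along level sets of its eigenfunction, and the lower bound chains together triangulations of prescribed resistance. The curved boundary of $\Omega$ records the voltage $x$ and the rescaled current $y$ along this chain. We then show that reaching a trap of depth $t$ costs $e^{-\ell t}$, that coming back costs the same, and that waiting inside costs $e^{-n/t^2}$. Finally,
\begin{equation}\label{eq:gamma}
\min_{u>0}\,(2\ell u+u^{-2})=3\ell^{2/3}=:\gamma .
\end{equation}
Balancing the rarity of a trap against its eigenvalue is the familiar mechanism behind Lifshitz tails; see \cite{Szn}.

Let us place this among other results. The exponent $1/3$ is known for several random graphs with anchored expansion, including percolation clusters \cite{HH} and Galton--Watson trees \cite{Piau,HMT}. Those bounds have non-matching constants, and the recent paper \cite{HMT} lists matching them, for the annealed walk on trees, as an open problem. For full plane maps the existence of a speed follows from stationarity \cite{Cur,AHNR}, which $H$ lacks. To our knowledge, the results of \cite{ANR} were the best available for $H$, and Theorem \ref{T:speed}(iii) is new for the full plane maps too.

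\paragraph{Conventions:} The positive constants $c,C$ may change between occurrences. In Sections \ref{sec:back} and \ref{sec:speed} they can be chosen uniformly for $\alpha$ in a compact subset of $(2/3,1)$.

\paragraph{Organization:} Section \ref{sec:back} states the results we quote and proves some preliminary estimates. Theorem \ref{T:speed} is proved in Section \ref{sec:speed} and Theorem \ref{T:return} in Section \ref{sec:return}; these two sections are independent. Section \ref{sec:open} lists the remaining questions.

\section{Background}\label{sec:back}

\subsection{Graph notations}

For a vertex set $S$, let $\#S$ be its cardinality and $|S|=\sum_{x\in S}\deg x$ its \textbf{volume}. Let $|\partial S|$ be the number of edges leaving $S$. We write $B_r$ for the set of vertices within distance $r$ of $\rho$, and $p_n(x,y)$ for the transition probabilities of the walk. Put
\[
\|f\|^2=\sum_x f(x)^2\deg x,\qquad \cE(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2 .
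\]
For a finite, non-empty, proper subset $S$, let $\lambda(S)$ be the minimum of $\cE(f)/\|f\|^2$ over $f\neq0$ supported in $S$. The transition operator $P_S$ of the walk killed outside $S$ has norm $1-\lambda(S)$. The \textbf{depth} of $S$ is $\lambda(S)^{-1/2}$, and the empty set has depth $0$. The depth of a disc is the depth of its set of internal vertices.

\subsection{Anchored expansion}

A finite set $S$ is \textbf{$\eta$-isolated} if $|\partial S|<\eta|S|$.

\begin{prop}[{\cite[Section 3 and Proposition 4.1]{Vir}}]\label{P:virag}
Consider an infinite, connected, locally finite graph in which only finitely many connected $\eta_0$-isolated sets contain the root. For each $0<\eta<\eta_0$ there is a canonical family of disjoint, pairwise non-adjacent, connected $\eta$-isolated sets, called \textbf{$\eta$-islands}, with the following property. The walk observed only at its visits to the complement of the islands (the \textbf{ocean}) is reversible with respect to $\deg$, and its transition operator has norm at most $1-\eta^2/2$.
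\end{prop}

Every $\eta$-island has volume greater than $1/\eta$, since at least one edge leaves it.

\subsection{Domain Markov triangulations and peeling}

Put $\beta=\alpha(1-\alpha)/2$ and $\zeta=27\kappa/2$. Then $\kappa=\alpha\beta$, $9\beta<1$ and $\zeta<1$. Let $\phi_{N,p}$ count discs of perimeter $p$ with $N$ internal vertices, where a single edge counts as a disc with $p=2$ and $N=0$. The exact enumeration (see \cite[Section 2]{AS}) gives
\begin{equation}\label{eq:count}
\phi_{N,p}\,\kappa^N\le 9^p\zeta^N,\qquad \#\cT_N=(27/2)^{N+o(N)} .
\end{equation}
Let $Q$ be a disc with a marked boundary segment, $F$ faces, and $V$ vertices off that segment. By \cite{AR15}, the probability that $Q$ occurs in $H$ at a given position, meeting $\partial H$ exactly in the marked segment, is
\begin{equation}\label{eq:law}
\alpha^{V}\beta^{F-V}.
\end{equation}
If $Q$ has $N$ internal vertices, $k$ marked boundary edges and $p$ other boundary edges, this equals $\kappa^N\alpha^{p-1}\beta^{k-1}$.

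A \textbf{peeling step} reveals the face at a chosen boundary edge of the unexplored map, together with any finite hole that this face cuts off. With probability $\alpha$ the third vertex is new. Otherwise it lies on the boundary, $i\ge1$ steps to the left or right of the edge, and the step has type $(L,i)$ or $(R,i)$. Such a step \textbf{swallows} $i$ boundary vertices, meaning that they leave the unexplored map. Type $(R,i)$ with a given hole having $N$ internal vertices has probability $\beta^i\kappa^N$, and so does its mirror image. The total probabilities $q_i=\beta^i\sum_N\phi_{N,i+1}\kappa^N$ satisfy \cite[Lemma 4.2]{Ray}
\begin{equation}\label{eq:drift}
b:=\sum_{i\ge1} iq_i<\alpha/2 .
\end{equation}

Suppose the edges are chosen using only the revealed part and independent randomness. Then the steps are i.i.d., and the unexplored map has law $\H_\alpha$ and is independent of the past. By \eqref{eq:count}, the number of edges revealed in one step has an exponential tail.

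The \textbf{hull} of a finite connected set $S$ is the union of the closed faces incident to $S$ and the bounded components of their complement. We take the complement in the half plane if $S$ meets $\partial H$, and in the whole plane otherwise. The faces in the hull are connected in the dual graph, and so are the remaining faces, so the hull is a disc. If $S$ meets $\partial H$, the hull meets $\partial H$ in a segment. Otherwise $S$ consists of internal vertices of the hull.

Apart from the segment just mentioned, each boundary edge of the hull lies opposite $S$ in a face with exactly one vertex in $S$. Such a face has two edges leaving $S$, and each edge lies in at most two faces. Hence \emph{there are at most $|\partial S|$ such boundary edges}.

The next estimates are of a standard kind; compare \cite{Ray,ANR}. Peeling along the walk was introduced in \cite{BC13}.

\begin{lemma}\label{L:basic}
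Let $J_n=\max\{|j|:v_j\in B_n\}$. For $n,m,M\ge1$:
\begin{enumerate}
\item[(a)] $\E\,\#B_n\le C^n$, $\ \E\,|\{X_0,\dots,X_n\}|\le Cn$ and $\E J_n\le Cn$.
\item[(b)] For any peeling rule, the probability that some vertex revealed in the first $M$ steps has degree above $m$ in $H$ is at most $CMe^{-c\sqrt m}$.
\item[(c)] $\P(\max_{t\le n}\deg X_t>m)\le Cne^{-c\sqrt m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) To swallow a given vertex, peel the edge on its left until some step $(R,i)$ occurs. This takes a geometric number of steps with mean at most $1/\beta$. In particular $\deg\rho$ has an exponential tail. Swallowing the vertices of $B_n$ in order of distance reveals $B_{n+1}$, so Wald's identity gives $\E\#B_{n+1}\le C\,\E\#B_n$. Swallowing $X_t$ before each move of the walk takes at most $Cn$ steps on average up to time $n$, which gives the second bound.

By \eqref{eq:count} and \eqref{eq:law}, $v_i$ and $v_{i+k}$ are adjacent with probability at most $C(9\beta)^k$. So the largest $j$ for which $v_j$ is adjacent to some $v_i$ with $i\le0$ has finite mean. Apply this in the complement of the hull of $B_r$. The right end of the hull's boundary segment then advances by a bounded mean amount when $r$ increases by one. The left end is symmetric, so $\E J_n\le Cn$.

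(b) Say that a step touches a boundary vertex if it swallows the vertex or uses it as a corner of the peeled face. We have $q_1\ge\beta$ and $q_{i+1}\ge\beta q_i$. Thus, given the past and given that a step touches $v$, it swallows $v$ with probability at least $\beta/2$. Only corners can be touched twice, and there are at most $3M$ corners. So, outside an event of probability $CMe^{-c\sqrt m}$, no vertex is involved in more than $\sqrt m$ steps and no step reveals more than $\sqrt m/2$ edges. The degree of a surviving corner in the unexplored map has the law of $\deg\rho$. A further union bound finishes the proof.

(c) Apply (b) to the peeling along the walk, and bound its number of steps by Markov's inequality.
\end{proof}

\subsection{Discs and islands met by the walk}

A \textbf{copy} of a disc $D$ is a rooted simple cycle of $H$ whose closed bounded side is isomorphic to $D$.

\begin{lemma}\label{L:copy}
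Let $D$ have perimeter $p$ and $N\ge1$ internal vertices. The $\P$-probability that the walk visits a copy of $D$ by time $n$ is at most $Cnp\,\kappa^N$.
\end{lemma}

\begin{proof}
For a rooted simple cycle $\Gamma$ of length $p$, let $a(\Gamma)$ be the $\bP_H$-probability of hitting $\Gamma$ by time $n$. The walk cannot get inside $\Gamma$ without hitting it. Replace the inside of $\Gamma$ by a single marked face, and let $Q_\Gamma$ be the hull of the ball of radius $n$ in the resulting map. If $a(\Gamma)>0$, then $Q_\Gamma$ contains the marked face and determines $a(\Gamma)$.

Fix such a value $Q$. There is a copy $\Gamma$ of $D$ with $Q_\Gamma=Q$ exactly when $Q$, filled with $D$, occurs at the root of $H$. That copy is then unique. Let $D_0$ be the wheel, which has one internal vertex joined to each boundary vertex. Each additional internal vertex brings two additional faces. So by \eqref{eq:law}, filling with $D$ instead of $D_0$ multiplies the probability by $\kappa^{N-1}$. Summing over $Q$ gives
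\[
\E\sum_{\text{copies of }D}a(\Gamma)=\kappa^{N-1}\,\E\sum_{\text{copies of }D_0}a(\Gamma).
\]
A copy of $D_0$ is determined by its centre and one of $p$ roots. If it is hit, its centre is adjacent to $\{X_0,\dots,X_n\}$. By Lemma \ref{L:basic}(a), the last expectation is at most $Cnp$.
\end{proof}

The next lemma is a variant of \cite[Proposition 4.10]{Ray} and \cite[Lemma 3.3]{ANR}. We prove it because we need its uniformity in $\alpha$.

\begin{lemma}\label{L:island}
There is $\eta_0>0$ such that each of the following events has probability at most $Cne^{-cm}$.
\begin{enumerate}
\item[(a)] Some connected $\eta_0$-isolated set of volume at least $m$ meets both $\partial H$ and $B_n$.
\item[(b)] The walk visits a connected $\eta_0$-isolated set of volume at least $m$ by time $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta_0\le1/28$. It suffices to treat sets $S$ of volume exactly $s$, and then sum over $s\ge m$.

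Suppose $S$ contains a given vertex $v_j$. Its hull has $N$ internal vertices, $k$ edges on $\partial H$, and $p<\eta_0s$ other boundary edges. Euler's formula gives $s\le6N+4(k+p)$, so $N+k\ge s/7$. By \eqref{eq:count} and \eqref{eq:law}, such a set exists with probability at most
\[
C\sum_{p<\eta_0s}9^p\sum_{N+k\ge s/7}(k+1)\zeta^N(9\beta)^k\le Ce^{-2cs},
\]
provided $\eta_0$ is small. If $S$ also meets $B_n$, then $|j|\le J_{n+s}$. Since $\P(J_{n+s}>e^{cs})\le C(n+s)e^{-cs}$, a union bound over $j$ proves (a).

For (b) it remains to consider $S$ disjoint from $\partial H$. Its hull has perimeter $p<\eta_0s$ and $N\ge s/7$ internal vertices. By Lemma \ref{L:copy}, such a disc is visited with probability at most
\[
Cn\sum_{p<\eta_0s}p\,9^p\sum_{N\ge s/7}\zeta^N\le Cne^{-cs}. \qedhere
\]
\end{proof}

By (a), Proposition \ref{P:virag} applies to $H$ almost surely with this $\eta_0$.

\subsection{Stochastic hyperbolic triangulations}\label{sec:full}

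Let $F$ be the full plane triangulation with parameter $\kappa$. We use four known facts. The first three are from \cite{Cur}, and the last is proved in \cite[Section 2.6]{ANR}.
\begin{enumerate}
\item[(F1)] A rooted triangulation with $V$ vertices and a simple boundary of length $p$ occurs at the root of $F$ with probability $\widetilde C_p\beta^{-p}\kappa^V$. The sequence $\widetilde C_p$ is increasing, and $\widetilde C_2=\alpha^{-2}$.
\item[(F2)] Almost surely $r^{-1}\log|B_r(F)|\to\mu_\alpha:=\log\frac{\alpha+\delta_\alpha}{\alpha-\delta_\alpha}$, where $\delta_\alpha=\sqrt{\alpha(3\alpha-2)}$.
\item[(F3)] The law of $F$ is invariant under re-rooting along the simple random walk. The walk almost surely has a deterministic speed $s_\alpha>0$.
\item[(F4)] One can couple $H$ and $F$ so that $H$ is the part of $F$ on one side of a bi-infinite simple path. The roots need not coincide.
\end{enumerate}

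\subsection{Resistance in finite triangulations}\label{sec:chain}

Let $T\in\cT_N$ with $N\ge3$, and put $r(T)=\max(R(T)-2,0)$. We claim that there are distinct faces $F^-,F^+$ and a function $g_T\ge0$ with
\[
g_T=0\text{ on }F^-,\qquad g_T=r(T)\text{ on }F^+,\qquad \cE(g_T)\le r(T).
\]
If $r(T)=0$, take $g_T=0$. Otherwise let $V$ be the voltage of the unit current between two vertices realizing $R(T)$, with values in $[0,R(T)]$. It changes by at most $1$ across each edge. Let $g_T$ be $V-1$ truncated to $[0,r(T)]$, and take a face at each of the two vertices. Then $\cE(g_T)\le\sum_{\text{edges}}\nabla g_T\nabla V=r(T)$, which proves the claim.

The \textbf{chain} of $T_1,\dots,T_m$ is formed by removing the face $F^+$ of each $T_i$ and the face $F^-$ of the next one, and gluing the two boundaries. If $T_i$ has $N_i$ vertices, the chain is a triangulation of the sphere with $N=\sum N_i-3(m-1)$ vertices. At most $N^{Cm}$ sequences give the same chain, because the gluing triangles and the roots determine the pieces.

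Given $w_i\ge0$, the functions $w_ig_{T_i}$ fit together after adding constants. They give a function $f$ on the chain which vanishes on the first face $F^-$ and increases by $w_ir(T_i)$ across $T_i$. It satisfies
\begin{equation}\label{eq:chain}
\cE(f)\le\sum_iw_i^2\,r(T_i).
\end{equation}

\begin{lemma}\label{L:Lambda}
The limit \eqref{eq:Lambda} exists. The function $\Lambda$ is convex, continuous and non-decreasing, with $\Lambda(0)=\log(27/2)$ and
\[
a/6\le\Lambda(a)\le a/6+\log(27/2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain} with $w_i=1$, the chain of $T_1,T_2$ has $R\ge R(T_1)+R(T_2)-4$. Hence $z_N=\log\sum_{T\in\cT_{N+3}}e^{aR(T)}$ satisfies
\[
z_{N+M}\ge z_N+z_M-4a-C\log(N+M+3).
\]
The de Bruijn--Erd\H{o}s extension of Fekete's lemma \cite{dBE} allows such logarithmic errors, so $z_N/N$ converges. The limit is convex and non-decreasing in $a$. It is $1$-Lipschitz because $R(T)\le N$, and \eqref{eq:count} gives $\Lambda(0)$.

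For the lower bound, take two copies of the strip with faces $\{i,i+1,i+2\}$, $1\le i\le N-2$, and glue them along their boundary. The function $f(i)=i$ has energy at most $6N$, so this triangulation has $R\ge(N-1)^2/(6N)$.

For the upper bound we show that $R=R(T)\le N/6+2$. Assume $R>2$, and let $V_1\le\dots\le V_N$ be the values of the voltage $V$ above. Suppose first that adjacent vertices have different values. For $1<i<N$, the $i$th vertex has both a higher and a lower neighbour. It therefore carries the middle value in at least two faces. The three edges of such a face have total energy at least $\frac32(V_{i+1}-V_{i-1})^2$. Each edge lies in two faces, so
\begin{equation}\label{eq:middle}
\cE(V)\ge\frac32\sum_{1<i<N}(V_{i+1}-V_{i-1})^2 .
\end{equation}
To deal with ties, note that $T$ is $2$-connected, so every edge lies on a simple path between the two poles. The voltage drop across an edge is thus a non-zero rational function of the conductances. Hence \eqref{eq:middle} holds for the voltages given by generic conductances near $1$, and it passes to the limit.

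The differences in \eqref{eq:middle} add up to at least $2R-2$. By Cauchy--Schwarz, $R=\cE(V)\ge6(R-1)^2/N$. This gives $R-2\le N/6$.
\end{proof}

The quarter ellipse $\{x,y\ge0:6x^2+y^2/6<L\}$ has area $\pi L/4$. So Lemma \ref{L:Lambda} gives the bounds on $\ell$ stated in Theorem \ref{T:return}.

\section{Speed and fluctuations}\label{sec:speed}

This section proves Theorem \ref{T:speed}. We call $h(x)=d(x,\partial H)$ the \textbf{height} of $x$. We first show that the walk avoids small sets. We then cut $H$ into layers, which yields both geodesic barriers and regeneration times.

\subsection{Small sets are avoided}

\begin{lemma}\label{L:small}
For any vertex set $A$ determined by $H$,
\[
\P(X_n\in A)\le Ce^{-cn^{1/3}}+\P\big(\#A>e^{n^{1/3}/2}\big).
\]
\end{lemma}

\begin{proof}
We adapt the proof of \cite[Lemma 4.1]{ANR}. We may assume that $\eta=n^{-1/3}<\eta_0$. By Lemmas \ref{L:island}(b) and \ref{L:basic}(c), outside an event of probability $Ce^{-cn^{1/3}}$ the walk visits no $\eta$-island by time $n$, and $\deg X_n\le n$. By Proposition \ref{P:virag}, the $\bP_H$-probability that both of these hold and $X_n\in A$ is at most $\sqrt{n\,\#A}\,(1-\eta^2/2)^n$. If $\#A\le e^{n^{1/3}/2}$, this is at most $\sqrt n\,e^{-n^{1/3}/4}$.
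\end{proof}

\begin{corollary}\label{C:height}
For all $r\ge0$ we have $\P(h(X_t)\le r\text{ for some }t\ge n)\le C^{r+1}e^{-cn^{1/3}}$.
\end{corollary}

\begin{proof}
The set $A=\{x\in B_t:h(x)\le r\}$ is covered by the balls of radius $r$ around the vertices $v_j$ with $|j|\le J_{2t}$. By Lemma \ref{L:basic}(a), $\P(\#A>M^2)\le(Ct+3C^r)/M$ for $M\ge1$. Take $M=e^{t^{1/3}/4}$, apply Lemma \ref{L:small}, and sum over $t\ge n$.
\end{proof}

Let $\cA$ be the event that $X_n\notin\partial H$ for all $n\ge1$.

\begin{lemma}\label{L:escape}
$\P(\cA)$ is a positive continuous function of $\alpha$.
\end{lemma}

\begin{proof}
If $\P(\cA)=0$, then by translation invariance the walk from any boundary vertex almost surely returns to $\partial H$. It then visits $\partial H$ infinitely often, contradicting Corollary \ref{C:height}.

By \eqref{eq:law} and Scheff\'e's lemma, the law of the hull of $B_n$ is continuous in $\alpha$ in total variation. So the probability of no return by time $n$ is continuous in $\alpha$. By Corollary \ref{C:height}, it converges to $\P(\cA)$ locally uniformly.
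\end{proof}

\subsection{Layers and geodesic rays}

\begin{lemma}\label{L:layer}
Remove from $H$ all closed faces incident to $\partial H$. Almost surely exactly one unbounded component remains. Its closure $H_1$ is a half planar triangulation whose boundary vertices have height $1$. Moreover:
\begin{enumerate}
\item[(a)] Root $H_1$ at a boundary edge chosen using the layer $H\setminus H_1$ and independent randomness. Then $H_1$ has law $\H_\alpha$ and is independent of these data.
\item[(b)] Fix a segment $I$ of $m$ vertices of $\partial H$. With probability at least $1-Ce^{-cm}$, there is a segment of more than $m$ vertices of $\partial H_1$, each adjacent to $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\partial H$ at any edge into a left ray and a right ray. During our exploration, the unexplored boundary will consist of the remains of the two rays, with a possibly empty segment of new vertices between them. We alternately peel the edge joining the left ray to the rest of the boundary, and the corresponding edge for the right ray. Every peeled face is incident to $\partial H$. Every vertex of $\partial H$ is eventually swallowed.

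For each side, define a random walk $Y$ indexed by the steps made on that side. Its increment is $+1$ for a new vertex, $-i$ for a step swallowing $i$ vertices inwards, and $0$ for a step swallowing outwards. Its drift is $\alpha-b$. By \eqref{eq:drift} we can fix $\eps>0$ with $\alpha-b-3\eps>b+3\eps$. Let $G_k$ be the event that on both sides
\[
|Y_j-(\alpha-b)j|\le\eps\max(j,k)\quad\text{for all }j,
\]
and that on each side the first $k$ steps swallow at most $(b+\eps)k$ vertices outwards. The increments have exponential tails, so $\P(G_k)\ge1-Ce^{-ck}$.

The number of new vertices on the boundary is the sum of the two walks, reflected at $0$. The amount of reflection is the number of vertices of $\partial H$ swallowed by inward steps. So on $G_k$ the following hold after $k$ steps on each side.
\begin{itemize}
\item Each ray has lost at most $(b+3\eps)k$ vertices.
\item The boundary has at least $2(\alpha-b-\eps)k$ new vertices.
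\item At most $2\eps k$ of these at each end are ever swallowed, because $Y_j-Y_k\ge-2\eps k$ for $j\ge k$.
\end{itemize}

Almost surely $G_k$ holds for all large $k$. Both walks tend to infinity, so the boundary vertices that are never swallowed form a bi-infinite simple path. The faces that are never revealed are exactly those above this path. Every other face is incident to $\partial H$ or lies in a finite hole enclosed by such faces. This identifies $H_1$, which in particular does not depend on the starting edge.

For (b), start in the middle of $I$ and take $k=\lfloor(m/2-2)/(b+3\eps)\rfloor$. On $G_k$ we obtain a segment of $\partial H_1$ with at least $2(\alpha-b-3\eps)k$ vertices, each adjacent to $I$. This exceeds $m$ when $m$ is large.

For (a), the chosen edge $e$ is a function of the entire exploration and the extra randomness. By martingale convergence, there are boundary edges $e_k$ of the unexplored map, determined by the first $k$ steps and the extra randomness, with $\P(e_k=e)\to1$. The unexplored map rooted at $e_k$ has law $\H_\alpha$ and is independent of those data. By local finiteness it converges locally, in probability, to $H_1$ rooted at $e$. So the limit has law $\H_\alpha$ and is independent of the extra randomness together with any finite number of steps. This proves (a).
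\end{proof}

Iterating gives half planes $H=H_0\supset H_1\supset H_2\supset\cdots$, with $h=r$ on $\partial H_r$. A \textbf{vertical ray} is a path $x_0,x_1,\dots$ with $h(x_k)=k$ for all $k$.

\begin{prop}\label{P:bounded}
Almost surely $\sup_n\big(d(X_n,\rho)-h(X_n)\big)<\infty$.
\end{prop}

\begin{proof}
Fix a boundary segment of $m$ vertices and apply Lemma \ref{L:layer} in successive layers. With probability at least $1-\sum_{k\ge m}Ce^{-ck}$, the segment is joined to every $\partial H_r$ by a path of length $r$. By K\"onig's lemma, a vertical ray then starts in the segment. Hence almost surely vertical rays start arbitrarily far to the left and to the right.

Let $\pi_j$ be the leftmost vertical ray from $v_j$, when one exists. The union of the $\pi_j$ has at most $(2J_{2n}+1)(n+1)$ vertices in $B_n$. By Lemma \ref{L:small} and Borel--Cantelli, the walk visits this union only finitely often. By local finiteness, each vertex lies on finitely many of the rays. So there are $i<0<j$ such that $\pi_i$ and $\pi_j$ exist and are never visited. By planarity the walk stays between them.

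Consider a shortest path from $X_n$ to $\partial H$. If it meets $\pi_i$ or $\pi_j$, we can continue down that ray instead without changing the length. So $X_n$ has a nearest boundary vertex between $v_i$ and $v_j$. Therefore $d(X_n,\rho)\le h(X_n)+\max(|i|,j)$ for every $n$.
\end{proof}

\subsection{Regeneration}

Let $\nu_r$ be the hitting time of $\partial H_r$. A vertex outside $H_r$ with height above $r$ lies in a finite hole whose boundary has height at most $r$. The walk almost surely leaves every such hole. Thus $\nu_r>n$ implies $h(X_t)\le r$ for some $t\ge n$, and Corollary \ref{C:height} gives
\begin{equation}\label{eq:nu}
\P(\nu_r>n)\le C^{r+1}e^{-cn^{1/3}} .
\end{equation}

For $r\ge1$, suppose $X_{\nu_r}$ has $d_r$ edges in $H_r$ and $k_r$ other edges. The next step depends on $k_r$, and we remove this dependence with a coin. At time $\nu_r$, toss a coin with success probability $1/(1+k_r)$. On success, move along a uniformly chosen edge of $H_r$. On failure, use the distribution that makes the overall step uniform. This is possible because $(1+k_r)d_r\ge d_r+k_r$.

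Let $\cF_r$ be generated by $H\setminus H_r$, the walk up to time $\nu_r$, and the earlier coins. Then $k_r$ is $\cF_r$-measurable. Lemma \ref{L:layer}(a) and induction give the following.
\begin{itemize}
\item[$(*)$] Condition on $\cF_r$ and on the success of coin $r$. Consider $H_r$ rooted at $X_{\nu_r}$, together with the subsequent walk and coins until the walk returns to $\partial H_r$. These have the same law as $H$, together with the walk and coins until the walk returns to $\partial H$.
\end{itemize}

Call $r\ge1$ a \textbf{regeneration level} if coin $r$ succeeds and the walk never visits $\partial H_r$ after time $\nu_r$. Let $r_1<r_2<\cdots$ be these levels, and put $\tau_k=\nu_{r_k}$.

\begin{lemma}\label{L:regen}
We have $\P(\tau_1>n)\le Ce^{-cn^{1/36}}$. The pairs $(r_{k+1}-r_k,\tau_{k+1}-\tau_k)$, $k\ge1$, are i.i.d.\ with the law of $(r_1,\tau_1)$ under $\P(\,\cdot\mid\cA)$.
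\end{lemma}

\begin{proof}
Make a first attempt to regenerate at level $1$. An attempt fails when its coin fails or when the walk returns to its level. After a failure, make the next attempt at the lowest level not yet reached. The event that a given attempt is made at level $r$ belongs to $\cF_r$, so $(*)$ applies to each attempt.

Put $m=\lceil n^{1/12}\rceil$, and consider four events.
\begin{itemize}
\item One of the first $m^2$ attempts fails after more than $m$ steps. By $(*)$ and Corollary \ref{C:height}, this has probability at most $Cm^2e^{-cm^{1/3}}$.
\item $\nu_{2m^3}>n$. By \eqref{eq:nu}, this has probability at most $Ce^{-cn^{1/3}}$.
\item A vertex of degree above $m$ is visited by time $n$. This has probability at most $Cne^{-c\sqrt m}$.
\item The first $m^2$ attempts all have $k_r\le m$ and all fail. By $(*)$ and Lemma \ref{L:escape}, this has probability at most $(1-\P(\cA)/(1+m))^{m^2}\le e^{-cm}$.
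\end{itemize}
Suppose none of them occurs. Then any of the first $m^2$ attempts that is made has level at most $2m^3$. It is therefore made by time $n$, and has $k_r\le m$. So one of these attempts succeeds, and $\tau_1\le n$. This proves the tail bound.

If $r$ is a regeneration level, the walk visits no lower level after time $\nu_r$. Hence $\{r_1=r\}$ is the intersection of $\{r\text{ is a regeneration level}\}$ with an event of $\cF_r$. The same is true of $\{r_1=r\}\cap\cA$. By $(*)$, the map $H_{r_1}$ with the later walk and coins has law $\P(\,\cdot\mid\cA)$ and is independent of $(r_1,\tau_1)$. This holds under both $\P$ and $\P(\,\cdot\mid\cA)$, so we can iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:speed}(i) and (ii)]
Write $\bar\E$ for expectation given $\cA$, and set
\[
s=\frac{\bar\E r_1}{\bar\E\tau_1},\qquad \sigma_\alpha^2=\frac{\bar\E(r_1-s\tau_1)^2}{\bar\E\tau_1}.
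\]
Since $r_1\le\tau_1$, all moments are finite. We have $h(X_{\tau_k})=r_k$, and $h$ changes by at most $1$ in a step. Also $\max_{k\le n}(\tau_{k+1}-\tau_k)=o(\sqrt n)$ almost surely. The strong law therefore gives $h(X_n)/n\to s$. Donsker's theorem for $r_k-s\tau_k$, with the time change $\tau_k/k\to\bar\E\tau_1$, gives the invariance principle for $h(X_n)$ with drift $s$ and variance $\sigma_\alpha^2$. Proposition \ref{P:bounded} transfers both statements to $d(X_n,\rho)$.

Next we check that $\sigma_\alpha>0$. Some boundary vertex starts a path $x_0x_1x_2x_3$ with $x_i\in\partial H_i$. By translation invariance, $\rho$ does so with positive probability. The walk may follow $x_0x_1$ and regenerate, or it may follow $x_0x_1x_2x_1x_2x_3$ and regenerate. So given $\cA$, the pair $(r_1,\tau_1)$ takes both values $(1,1)$ and $(3,5)$ with positive probability. Thus $r_1-s\tau_1$ is not identically zero.

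Finally we identify $s$. In the coupling (F4), every $x\in H$ satisfies $h(x)\le d_F(x,\rho)\le d_H(x,\rho)$. Until it hits $\partial H$, the walk $(X_n)_{n\ge1}$ can be taken to agree with a simple random walk on $F$. By (F3) and irreducibility, that walk has speed $s_\alpha$ from every starting vertex. Since $\P(\cA)>0$, it follows that $s=s_\alpha$.
\end{proof}

\subsection{Dependence on $\alpha$}

\begin{proof}[Proof of Theorem \ref{T:speed}(iii)]
Take $k=\lceil n/\bar\E\tau_1\rceil$. By Lemmas \ref{L:escape} and \ref{L:regen},
\[
\E|h(X_n)-s_\alpha n|\le\E|\tau_k-n|+\E|r_k-s_\alpha n|\le C\sqrt n,
\]
locally uniformly in $\alpha$. The quantity $\E h(X_n)$ depends only on the law of the hull of $B_{2n}$, so it is continuous in $\alpha$. Hence $s_\alpha$ is continuous.

For the two limits we work in $F$. The Carne--Varopoulos bound \cite{LP} states that
\[
p_n(x,y)\le2\sqrt{\deg y/\deg x}\;e^{-d(x,y)^2/2n}.
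\]
Sum it over the vertices at distance between $(s_\alpha-\eps)n$ and $(s_\alpha+\eps)n$, and let $\eps\to0$. By (F2) and (F3) this gives $s_\alpha^2/2\le s_\alpha\mu_\alpha$, an inequality also found in \cite{BC12}. So $s_\alpha\le2\mu_\alpha$, which tends to $0$ as $\alpha\downarrow2/3$.

Now let $\alpha\uparrow1$, and put $K=\lceil((1-\alpha)\log\frac1{1-\alpha})^{-1}\rceil$. Call an edge \textbf{good} if it has no parallel edge and both its endpoints have degree at least $K$. Let $q$ be the probability that the root edge is good. Apply (F1) to a fan of $K-1$ triangles at either endpoint of the root, and to discs of perimeter $2$ on either side of it. This gives
\[
1-q\le2(1-\alpha^{K-1})+2\sum_{N\ge1}\phi_{N,2}\kappa^N\longrightarrow0 .
\]

The good edges form a simple planar graph, so any $j$ vertices span at most $3j$ of them. By Hall's theorem and compactness, they can be oriented with all out-degrees at most $3$. Therefore
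\[
2\sum_{xy\text{ good}}|f(x)f(y)|\le\sum_{x\to y}\Big(\sqrt K f(x)^2+\frac{f(y)^2}{\sqrt K}\Big)\le\frac4{\sqrt K}\|f\|^2 .
\]
So if we multiply the transition probabilities along good edges by $\sqrt K$, the resulting operator has norm at most $5$. It follows that, given $F$, the probability of making at least $(q-\eps)n$ good steps among the first $n$ and ending in $B_{(s_\alpha+\eps)n}$ is at most
\[
K^{-(q-\eps)n/2}\,5^n\,|B_{(s_\alpha+\eps)n}|^{1/2}.
\]
By (F3) and the ergodic theorem, the proportion of good steps has a limit with mean $q$. Thus, with positive probability, the event above holds for all large $n$. By (F2) this forces
\[
s_\alpha\mu_\alpha\ge q\log K-2\log5 .
\]
Since $\alpha^2-\delta_\alpha^2=2\alpha(1-\alpha)$, both $\mu_\alpha$ and $\log K$ are asymptotic to $\log\frac1{1-\alpha}$. Hence $s_\alpha\to1$.
\end{proof}

\section{Return probabilities}\label{sec:return}

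This section proves Theorem \ref{T:return}. Let $W_p(t)$ be the sum of $\kappa^{N(D)}$ over all discs $D$ of perimeter $p$ and depth at least $t$, where $N(D)$ is the number of internal vertices. For each bound we first estimate $W_p$ and then turn to the walk. Constants may now depend on the auxiliary parameters, but not on $t$ or $n$.

\subsection{Upper bound: counting traps}

\begin{prop}\label{P:Wupper}
As $t\to\infty$, we have $W_p(t)\le\kappa^{-p}e^{-\ell t+o(t)}$ uniformly in $p$.
\end{prop}

\begin{proof}
Add to the disc an outer vertex $o$ joined to every boundary vertex. It suffices to bound $\sum\kappa^N$ by $e^{-\ell t+o(t)}$, where the sum is over all $N$ and all pairs $(T,o)$ with $T\in\cT_N$ and $\lambda(T\setminus\{o\})\le t^{-2}$. By \eqref{eq:count}, the terms with $N>Kt$ contribute at most $e^{-\ell t}$ for a large constant $K$. So assume $N\le Kt$.

Let $x_*$ be the width of $\Omega$. Let $y(x)$ be the height of $\Omega$ above $x$, with $y(x)=0$ for $x\ge x_*$. This function is bounded and non-increasing. Fix a large integer $m$ and put $\delta=x_*/(m+1)$. For $0\le j\le m$ set
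\[
x_j=\min(j+1,m)\,\delta,\qquad y_j=(1-\delta)\,y(x_j).
\]
Both $(x_j,y_j)$ and $(x_j,0)$ belong to $\Omega$.

\emph{Choosing levels.} Let $f\ge0$ be a principal eigenfunction of $T\setminus\{o\}$, with $f(o)=0$. Normalize it so that $\max f=f(z)=m\delta$. Then $\cE(f)\le t^{-2}\|f\|^2\le6N(m\delta/t)^2$, and so
\[
\int_0^{m\delta}|\partial\{f>u\}|\,du=\sum_{\text{edges}}|\nabla f|\le\sqrt{3N\cE(f)}\le5Km\delta .
\]
We can therefore choose $u_j\in((j-1)\delta,j\delta)$ for $1\le j\le m$ with
\[
\sum_{j}|\partial\{f>u_j\}|\le B:=5Km .
\]
Call the edges counted here \textbf{cut edges}. Put $u_0=-1$ and $u_{m+1}=m\delta$.

The function $f$ is superharmonic off $o$. By the minimum principle, $\{f\le u\}$ is connected for $u\ge0$. Hence every component of $\{f>u\}$ has a connected complement.

\emph{Cutting into pieces.} For $0\le j\le m$ and each component $U$ of $\{f>u_j\}$ we form a \textbf{piece} of level $j$. Shrink the complement of $U$, if non-empty, to a point, together with the edges and faces it spans. Do the same to each component of $\{f>u_{j+1}\}$ inside $U$.

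Each shrunken set is connected and has a connected complement. So the result is a loopless map on the sphere whose faces have degree $2$ or $3$. Merge the two sides of each face of degree $2$. What remains is a triangulation or a single edge, and this is the piece. Only edges at shrunken vertices have been affected.

A piece of level $j\in\{1,\dots,m-1\}$ with $z\in U$ is called \textbf{main} and gets the label $(x_j,y_j)$. Every other piece of level $j$ gets the label $(x_j,0)$. For a piece $P$, write $N_P$ for its number of vertices and $(x_P,y_P)$ for its label.

There are at most $B+1$ pieces. Each vertex of $T$ is an unshrunken vertex of exactly one piece, so $\sum_PN_P\le N+2B$. Deleting the shrunken vertices from all pieces leaves $T$ without its cut edges, with the correct cyclic order of edges at each vertex. Each cut edge can be reinserted in at most $CN^2$ ways. So a given list of pieces comes from at most $t^C$ pairs $(T,o)$.

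\emph{Using the eigenvalue.} On the unshrunken vertices of $P$ we have $f\le x_P$. Their degrees in $T$ add up to at most $6N_P+2B$. Hence
\begin{equation}\label{eq:mass}
\|f\|^2\le\sum_P6x_P^2N_P+C .
\end{equation}
Let $f_j$ be $f$ truncated to $[u_j,u_{j+1}]$, so that $\cE(f)\ge\sum_j\cE(f_j)$. Let $P_j$ be the main piece of level $j$. The function equal to $f_j$ on the corresponding set $U$ and to $u_j$ elsewhere descends to $P_j$. There it takes both values $u_j$ and $u_{j+1}$, and it has energy at most $\cE(f_j)$. Thus
\[
t^2\cE(f_j)\ge\frac{t^2(u_{j+1}-u_j)^2}{R(P_j)}\ge2ty_j(u_{j+1}-u_j)-y_j^2R(P_j).
\]
For $u\in[u_j,u_{j+1}]$ we have $y_j\ge(1-\delta)y(u+2\delta)$. Therefore
\[
2\sum_{j=1}^{m-1}y_j(u_{j+1}-u_j)\ge\ell_m:=2(1-\delta)\int_{3\delta}^{x_*}y(x)\,dx .
\]
Combining these bounds with \eqref{eq:mass} and $t^2\cE(f)\le\|f\|^2$ gives
\[
\sum_P\big(6x_P^2N_P+y_P^2R(P)\big)\ge\ell_mt-C .
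\]
Consequently
\[
\kappa^N\le Ce^{-\ell_mt}\prod_P\kappa^{N_P}\exp\big(6x_P^2N_P+y_P^2R(P)\big).
\]

For each label $(x,y)\in\Omega$, the sum of $\kappa^{N_P}\exp(6x^2N_P+y^2R(P))$ over all triangulations $P$ is finite by \eqref{eq:Lambda}. The numbers of labels and of pieces are bounded. Summing over lists of pieces gives $\sum\kappa^N\le Ct^Ce^{-\ell_mt}$. Finally, $\ell_m\to\ell$ as $m\to\infty$.
\end{proof}

\subsection{Upper bound: time spent in islands}

We need to multiply the cost of reaching a deep island by the cost of staying near the root for time $n$. To do so we condition on the route of the walk through the ocean. The next lemma controls a visit to an island given its exit point.

\begin{lemma}\label{L:sojourn}
Let $S\subset H$ have volume at most $m$, and let $\xi$ be the exit time from $S$. Let $0<\eps<1$ and $0\le\theta\le(1-\eps)\lambda(S)$, and put $w_*=e^{\theta m^2/\eps}$. Then $S$ has depth at most $m$. For every $x\in S$ and every possible exit point $y$,
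\[
\bE_x[\xi\mid X_\xi=y]\le m^2,\qquad \bE_x[e^{\theta\xi}\mid X_\xi=y]\le w_* .
\]
If $x$ has a neighbour outside $S$, then also $\bE_xe^{\theta\xi}\le1+\theta mw_*$.
\end{lemma}

\begin{proof}
For $0\le s\le\theta$, put $G_s=(I-e^sP_S)^{-1}$ and $\psi_s(x)=\bE_x[e^{s\xi};X_\xi=y]$. Let $\lambda_i$ be the eigenvalues of $I-P_S$. Then
\[
\sum_i\lambda_i^{-1}=\operatorname{tr}G_0=\sum_{z\in S}\deg(z)R_{\rm eff}(z\leftrightarrow S^c)\le m^2,
\]
which bounds the depth. We also have $1-e^s(1-\lambda_i)\ge\eps\lambda_i$. This is clear when $\lambda_i\ge1$, and otherwise $e^s(1-\lambda_i)\le(1-\lambda_i)^\eps\le1-\eps\lambda_i$. Hence $\operatorname{tr}G_s\le m^2/\eps$.

Writing $\xi=\sum_{k\ge0}\mathbf 1_{k<\xi}$ gives $\partial_s\psi_s(x)=\sum_zG_s(x,z)\psi_s(z)$. Decomposing at the first visit to $z$ gives
\[
\frac{G_s(x,z)}{G_s(z,z)}\,\psi_s(z)\le\psi_s(x).
\]
So $\partial_s\log\psi_s(x)\le\operatorname{tr}G_s$. Taking $s=0$ proves the first conditional bound, and integrating over $s$ proves the second.

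Finally, $e^{\theta\xi}-1\le\theta\sum_{k<\xi}e^{\theta(\xi-k)}$, so the Markov property gives $\bE_xe^{\theta\xi}-1\le\theta w_*\bE_x\xi$. If $x$ has a neighbour outside $S$, then $\bE_x\xi\le|S|\,R_{\rm eff}(x\leftrightarrow S^c)\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:return}, upper bound]
Call a $\bP_H$-probability \textbf{negligible} if it is at most $e^{-\gamma n^{1/3}}$ for all large $n$. Fix $\eps\in(0,1)$ and a large constant $K$. Put
\[
\eta=n^{-1/12},\qquad M=\lceil n^{7/12}\rceil,\qquad m=Kn^{1/3}.
\]
In this proof, island means $\eta$-island.

For $1\le j\le K/\eps$, let $Z_j$ be the union of the islands that avoid $\partial H$, have volume at most $m$, and have depth at least $j\eps n^{1/3}$. Let $a_j$ be the $\bP_H$-probability of visiting $Z_j$ by time $n^2$, and put $a_0=1$. The hull of such an island is a disc of no smaller depth, with perimeter below $\eta m=o(n^{1/3})$. By Lemma \ref{L:copy} and Proposition \ref{P:Wupper},
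\[
\E a_j\le\sum_{p<\eta m}Cn^2p\,W_p(j\eps n^{1/3})\le e^{-(\ell j\eps-o(1))n^{1/3}}.
\]
Use this and Lemma \ref{L:island}, together with Markov's inequality and Borel--Cantelli. If $K$ is large enough, then almost surely the following hold for all large $n$.
\begin{itemize}
\item No island meets both $\partial H$ and $B_n$. In particular $\rho$ is in the ocean.
\item The probability of visiting an island of volume above $m$ by time $n$ is negligible.
\item $a_j\le e^{-(\ell j\eps-o(1))n^{1/3}}$ for every $j\le K/\eps$.
\end{itemize}
Fix such an $H$.

Let $Y_0=\rho,Y_1,\dots$ be the successive positions of the walk in the ocean. Let $x_i$ be the vertex visited immediately after $Y_{i-1}$. Call $(x_i,Y_i)_{i\le k}$ the \textbf{route} of length $k$. The passage from $Y_{i-1}$ to $Y_i$ takes time $1+\xi_i$, where $\xi_i$ is the time spent in the island containing $x_i$, or $0$ if there is none. Given the route, the $\xi_i$ are independent. The non-zero ones have the conditional laws in Lemma \ref{L:sojourn}.

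If $X_n=\rho$, then for some $k$ we have $Y_k=\rho$ and $k+\sum_{i\le k}\xi_i=n$. By Proposition \ref{P:virag}, the values $k>M$ contribute at most $\sum_{k>M}(1-\eta^2/2)^k$. This is negligible because $M\eta^2\ge n^{5/12}$.

So it remains to consider routes of length $k\le M$ that end at $\rho$ and whose islands avoid $\partial H$ and have volume at most $m$. Let $\mathcal R_j$ be the set of these routes whose greatest island depth lies in $[j\eps n^{1/3},(j+1)\eps n^{1/3})$. Routes with no island belong to $\mathcal R_0$. By Lemma \ref{L:sojourn}, only $j\le K/\eps$ occurs. Fix such a $j$.

\emph{The cost of the route.} Given a route in $\mathcal R_j$, its mean duration is at most $M(1+m^2)\le n^2/2$. So its duration is at most $n^2$ with probability at least $1/2$.

Let $j\ge1$. For $z\in Z_j$ and $s\le n^2$, reversibility gives $p_s(z,\rho)\le\deg(\rho)\,a_j$. By the strong Markov property, for each $t\le n^2$ the probability of visiting $Z_j$ and then being at $\rho$ at time $t$ is at most $\deg(\rho)\,a_j^2$. Summing over $t$ gives
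\begin{equation}\label{eq:routes}
\sum_{\omega\in\mathcal R_j}\bP_H(\omega)\le2n^2\deg(\rho)\,a_j^2 .
\end{equation}
For $j=0$ the same bound follows from $p_t(\rho,\rho)\le1$.

\emph{The cost of the delay.} Put $\theta=(1-\eps)((j+1)\eps)^{-2}n^{-2/3}$. Suppose $x_i$ lies in an island of volume at most $m$ and depth below $(j+1)\eps n^{1/3}$. In that case let $w_i=\bE_H[e^{\theta\xi_i}\mid x_i,Y_i]$, and otherwise let $w_i=1$.

Since $\theta m^2$ is bounded, Lemma \ref{L:sojourn} gives $1\le w_i\le C$. The vertex $x_i$ is adjacent to the ocean, so the same lemma bounds the mean of $w_i-1$, given the earlier route, by $Cn^{-1/3}$. For fixed $p\ge1$ we have $w_i^p-1\le C_p(w_i-1)$, and hence
\[
\bE_H\prod_{i\le M}w_i^p\le(1+C_pn^{-1/3})^M=e^{o(n^{1/3})}.
\]
Taking $p>\gamma/\eps$ shows that the event $\prod_{i\le M}w_i>e^{\eps n^{1/3}}$ is negligible. So we may discard the routes with $\prod_{i\le k}w_i>e^{\eps n^{1/3}}$. Given any remaining route in $\mathcal R_j$, the probability that its duration equals $n$ is at most
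\[
e^{-\theta(n-M)}\prod_{i\le k}w_i\le e^{-\theta(n-M)+\eps n^{1/3}} .
\]

Multiply this by \eqref{eq:routes} and sum over $j$. By \eqref{eq:gamma} with $u=(j+1)\eps$,
\[
\limsup_n\frac{\log p_n(\rho,\rho)}{n^{1/3}}
\le\max\Big\{-\gamma,\ \eps-\min_{j\ge0}\Big(2\ell j\eps+\frac{1-\eps}{((j+1)\eps)^2}\Big)\Big\}
\le-(1-\eps)\gamma+(2\ell+1)\eps .
\]
Let $\eps\to0$ along a sequence.
\end{proof}

\subsection{Lower bound: building traps}

\begin{prop}\label{P:Wlower}
As $t\to\infty$, we have $W_3(t)\ge e^{-\ell t+o(t)}$.
\end{prop}

\begin{proof}
This time we parametrize the boundary of $\Omega$ by $y$. Let
\[
x(y)=\sqrt{\big(\log(1/\kappa)-\Lambda(y^2)\big)/6},\qquad 0\le y\le y_*,
\]
where $x(y_*)=0$. This function is continuous, concave and non-increasing. Integration by parts gives $\int x\,dy=\int y|x'|\,dy=\ell/2$.

Fix a small $\eps>0$. Choose $0=y_0<y_1<\dots<y_m<y_*$ such that $\Lambda$ is differentiable at each $y_j^2$, $j\ge1$. Write
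\[
x_j=x(y_j),\qquad \Delta_j=y_j-y_{j-1},\qquad \Lambda'_j=\Lambda'(y_j^2),
\]
so that $|x'(y_j)|=y_j\Lambda_j'/(6x_j)$. By taking $y_m$ close to $y_*$ and then the mesh small, we arrange that $2x_my_*<\eps$ and that both
\[
A_1=\sum_{j=1}^m x_j\Delta_j\qquad\text{and}\qquad A_2=\sum_{j=1}^m y_j|x'(y_j)|\Delta_j
\]
are within $\eps$ of $\ell/2$.

Put $N_j=\lfloor t\Delta_j/(6x_j)\rfloor$. Consider the probability measure on $\cT_{N_j}$ proportional to $e^{y_j^2R(T)}$. Since $\Lambda$ is differentiable at $y_j^2$, Chernoff's bound shows that $R(T)/N_j\to\Lambda_j'$ in probability under this measure. So there is a family of
\[
\exp\big(N_j(\Lambda(y_j^2)-y_j^2\Lambda_j')+o(t)\big)
\]
triangulations in $\cT_{N_j}$, all with $R(T)=\Lambda_j'N_j+o(t)$.

Pick $T_j$ from the $j$th family, and form the chain of $T_m,\dots,T_1$ in this order. Remove the face $F^-$ of $T_m$ to obtain a disc of perimeter $3$. Each disc arises at most $t^C$ times. So the discs obtained have total weight at least
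\[
\exp\Big(-\sum_jN_j(6x_j^2+y_j^2\Lambda_j')+o(t)\Big)=e^{-(A_1+A_2)t+o(t)}\ge e^{-(\ell+2\eps)t+o(t)} .
\]

To bound their depth, use the function $f$ of Section \ref{sec:chain} with weights $w_j=y_j/t$. It vanishes on the boundary of the disc. By \eqref{eq:chain}, $\cE(f)\le(A_2+o(1))/t$. Across $T_i$ it increases by $|x'(y_i)|\Delta_i+o(1)$, which is at least $x_{i-1}-x_i+o(1)$ by concavity. Hence $f\ge x_j-x_m-o(1)$ on $T_j$. The piece $T_j$ has $3N_j-6$ edges, and it shares at most six of them with other pieces. Therefore
\[
\|f\|^2\ge\sum_j6N_j(x_j-x_m)^2-o(t)\ge(A_1-2x_my_*-o(1))\,t .
\]
So for large $t$ all these discs have depth at least $(1-C\eps)t$, where $C$ depends only on $\ell$. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Lower bound: reaching a trap}

A trap of depth $t$ appears after about $e^{\ell t}$ peeling steps, whatever the peeling rule. We always peel at the vertex that the walk is most likely to hit. The trap is then reached with probability about $e^{-\ell t}$.

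\begin{proof}[Proof of Theorem \ref{T:return}, lower bound]
We have $p_{n+3}(\rho,\rho)\ge p_3(\rho,\rho)p_n(\rho,\rho)$ and $p_3(\rho,\rho)>0$, so we may assume $n$ is even. Fix $u,\eps>0$ and put $M=\lceil e^{(\ell u+\eps)n^{1/3}}\rceil$.

Perform $M$ peeling steps by the following rule. For each vertex $v$ on the unexplored boundary, let $\omega(v)$ be the $\bP_H$-probability that the walk first hits that boundary at $v$, and does so by time $n/2$. These numbers are determined by the revealed part. Choose the leftmost $v$ maximizing $\omega$, and peel the edge on its left. Only $\rho$ and the corners of earlier peeled faces can have $\omega>0$. So there are at most $3M$ such vertices.

Call a step \textbf{successful} if it has type $(R,2)$ and its hole has depth at least $un^{1/3}$ and at most $n$ internal vertices. By Proposition \ref{P:Wlower} and \eqref{eq:count}, for large $n$ the steps are independently successful with probability at least
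\[
\beta^2\big(W_3(un^{1/3})-C\zeta^n\big)\ge e^{-(\ell u+\eps/2)n^{1/3}} .
\]
Combine this with Lemma \ref{L:basic}(b), Markov's inequality and Borel--Cantelli. Almost surely, for all large even $n$, the exploration has these three properties:
\begin{itemize}
\item some step is successful;
\item all revealed vertices have degree at most $n$;
\item at most $n^2M$ edges are revealed.
\end{itemize}
Consider the function $\omega$ and the chosen vertex $v$ at the first successful step.

Suppose first that the total mass of $\omega$ is below $1/2$. Let $A$ be the set of vertices outside the unexplored map. Then $\bP_H(X_{n/2}\in A)\ge1/2$ and $|A|\le2n^2M$. By reversibility and Cauchy--Schwarz,
\begin{equation}\label{eq:case1}
p_n(\rho,\rho)\ge\sum_{y\in A}\frac{p_{n/2}(\rho,y)^2}{\deg y}\ge\frac1{8n^2M}.
\end{equation}

Otherwise $\omega(v)\ge1/(6M)$, so $p_s(\rho,v)\ge1/(6Mn)$ for some $s$. The vertex $v$ is one of the three boundary vertices of the hole. Let $S$ be the set of internal vertices of the hole. Since $n$ is even, $\operatorname{tr}P_S^n\ge(1-\lambda(S))^n$. So some $x\in S$ satisfies
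\[
p_n(x,x)\ge n^{-1}\big(1-u^{-2}n^{-2/3}\big)^n .
\]
By Lemma \ref{L:sojourn}, the walk from $x$ leaves $S$ within $Cn^2$ steps with probability at least $1/2$. It exits at $v$ or at a neighbour of $v$, and all degrees involved are at most $n$. By reversibility, $p_{s'}(v,x)\ge cn^{-4}$ for some $s'$. Hence $p_k(\rho,x)\ge cn^{-5}/M$ for $k=s+s'$.

Return probabilities are non-increasing along even times, so
\begin{equation}\label{eq:case2}
p_n(\rho,\rho)\ge p_{n+2k}(\rho,\rho)\ge p_k(\rho,x)\,p_n(x,x)\,p_k(x,\rho)
\ge\frac{c}{n^{12}M^2}\big(1-u^{-2}n^{-2/3}\big)^n .
\end{equation}

One of \eqref{eq:case1} and \eqref{eq:case2} holds for every large even $n$. Therefore almost surely
\[
\liminf_n\frac{\log p_n(\rho,\rho)}{n^{1/3}}\ge-(2\ell u+u^{-2})-2\eps .
\]
Take $u=\ell^{-1/3}$ and let $\eps\to0$ along a sequence. The right side tends to $-\gamma$.
\end{proof}

\section{Comments and open questions}\label{sec:open}

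\paragraph*{Monotonicity of the speed.}
The question from \cite{ANR} of whether $s_\alpha$ increases with $\alpha$ remains open. Our proof gives $s_\alpha=O(\sqrt{\alpha-2/3})$ near the critical point. What is the true order?

\paragraph*{Quenched and averaged statements.}
Theorem \ref{T:speed}(ii) averages over the map. Does it hold under $\bP_H$ for almost every $H$? In the other direction, Theorem \ref{T:return} is an almost sure statement and does not determine the constant for $\P(X_n=\rho)$. Deep traps along the boundary almost surely do not occur near the root, but they may contribute to the average.

\paragraph*{The function $\Lambda$.}
Lemma \ref{L:Lambda} determines $\Lambda$ up to a bounded error, but we do not have a closed form. Its behaviour near $0$ governs how fast $\ell_\alpha$ vanishes as $\alpha\downarrow2/3$. Finding this behaviour is a large deviation problem for the effective resistance of uniform triangulations.

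\end{document}
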